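# A SHORT PROOF OF THE ASYMPTOTIC VALIDITY OF PLUG-IN FALSE DISCOVERY CONTROL

Claude

*Autonomous unpublished manuscript*

Genovese and Wasserman [*Ann. Statist.* **32** (2004) 1035–1061] showed that plug-in thresholds control the False Discovery Rate (FDR) asymptotically when the $p$-value distribution is concave. We give a short proof of this theorem. Given the $p$-values, the expected False Discovery Proportion (FDP) is nondecreasing in the threshold, so a plug-in threshold can be compared directly with a Benjamini–Hochberg threshold, whose FDR is known exactly. The only limit theorem used is that of Glivenko and Cantelli, and none is needed when the threshold is based on the empirical distribution function. The argument also covers levels at which the threshold tends to zero, and it identifies the limit of the FDR.

**Contents**

1. Introduction
2. Preliminaries
3. The FDR of a data-dependent threshold
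4. Validity of plug-in thresholds

**Notation index**

| Symbol | Description | Section |
|---|---|---|
| $P^m$ | The $p$-values $(P_1,\dots,P_m)$ | 2.1 |
| $H_i$ | Indicator that the $i$th null is false | 2.1 |
| $a$ | Mean of $H_i$ | 2.1 |
| $G,\ g$ | CDF and density of $P_i$ | 2.1 |
| $\mathbb G_m,\ \widehat G$ | Empirical CDF; estimator of $G$ | 2.2 |
| $t(b,K)$ | Threshold functional | 2.2 |
| $\Gamma$ | FDP process | 2.2 |
| $\ell,\ L$ | Local false discovery rate; its running average | 3 |

## 1. Introduction

The procedure of Benjamini and Hochberg (BH) (1995), run at level $\alpha$, has FDR $(1-a)\alpha$, where $a$ is the fraction of false nulls. Plug-in procedures try to recover the lost factor by estimating $a$ [Benjamini and Hochberg (2000), Storey (2002)]. Genovese and Wasserman (2004), hereafter GW, took up the then open question of whether such procedures control the FDR, and answered it asymptotically in their Theorem 5.2. That theorem allows any estimator of $a$ that converges to a value below $a$. The $p$-value distribution $G$, assumed concave, may be estimated by the empirical CDF or by its least concave majorant (LCM).

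The proof in GW rests on Gaussian limits for the FDP process and for the inverse of the estimated FDR curve, both obtained by the functional delta method. Storey, Taylor and Siegmund (2004) treated Storey's estimator using only uniform laws of large numbers. Neuvial (2008, 2013) found limiting distributions for the FDP of several plug-in procedures. All these asymptotic arguments need the threshold to stay away from zero. This fails when $\alpha$ is below a critical value [Chi (2007)], a case that the statement in GW includes; see Example 1.

Other results need neither concavity nor a condition on $\alpha$, but restrict the estimator. Benjamini, Krieger and Yekutieli (2006) and Blanchard and Roquain (2009) gave finite-sample bounds for estimators that are monotone in each $p$-value. Heesen and Janssen (2015, Theorem 6.1) proved asymptotic control when the threshold is capped at some $\lambda$ and the estimator depends only on the empirical CDF above $\lambda$; see also Ditzhaus and Janssen (2018, Section 2.2). These results do not cover an arbitrary estimator or the LCM.

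Closest to our approach is Zeisel, Zuk and Domany (2011, Theorem 4.1). They proved that the FDR increases with the threshold when the alternative density is nonincreasing and differentiable, and used this to pass from step-up to step-down procedures. We observe that the same monotonicity removes the need to study the plug-in threshold or its FDP asymptotically. The two lemmas of Section 3 are known in substance, and we prove each in a few lines. Our contribution is the comparison in Section 4, which gives the following:

1. A proof of Theorem 5.2 of GW that treats all levels $\alpha$, and all their estimators of $G$, at once.
2. The exact limit of the FDR, including for consistent estimators of $a$.
3. For the empirical CDF, the finite-sample bound $\mathrm{FDR}\le\alpha+\mathsf P\{\hat a>a\}$.

## 2. Preliminaries

**2.1. Model.** We work in the mixture model of GW. The pairs $(P_i,H_i)$, $1\le i\le m$, are i.i.d., and $H_i\sim\mathrm{Bernoulli}(a)$. Given $H_i=0$, the $p$-value $P_i$ has the uniform CDF $U$ on $[0,1]$; given $H_i=1$, it has CDF $F$. Thus $P_i$ has CDF
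$$G=(1-a)U+aF.$$
Throughout, $G$ is concave, not necessarily strictly. As in GW it has a density $g$, although Remark 4.1 removes this assumption. We take $g$ to be the left derivative of $G$ on $(0,1]$, so that $g$ is nonincreasing and $g\ge1-a$. We assume $a<1$, since otherwise no discovery is false.

**2.2. Thresholds.** A *threshold* is a measurable function $T$ of $P^m$ with values in $[0,1]$. It rejects the hypotheses with $P_i\le T$. Let $\mathbb G_m$ be the empirical CDF of $P^m$, and let
$$\Gamma(t)=\frac{\sum_i(1-H_i)\mathbb 1\{P_i\le t\}}{\max\{m\mathbb G_m(t),1\}}$$
be the FDP process. The FDR of $T$ is $\mathsf E\Gamma(T)$.

Fix $\alpha\in(0,1)$. For a number $b\le1$ and a CDF $K$ on $[0,1]$, put
$$t(b,K)=\max\{t\in[0,1]:(1-b)t\le\alpha K(t)\}.$$
The set contains $0$ and is closed, because $K$ is nondecreasing and right-continuous. Clearly $t(b,K)$ is nondecreasing in $b$ and in $K$. For $b<1$, $t(b,\mathbb G_m)$ is the BH threshold at level $\alpha/(1-b)$.

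A *plug-in threshold* is $T=t(\hat a,\widehat G)$, where $\hat a\in[0,1]$ and the CDF $\widehat G$ are computed from $P^m$. We require only that $\widehat G$ lie between $\mathbb G_m$ and its LCM, that is,
$$\mathbb G_m\le\widehat G\le C\qquad\text{for every concave function } C\ge\mathbb G_m\text{ on }[0,1].\tag{1}$$
GW use $\mathbb G_m$, the LCM, or the maximum of either with $U$. All of these satisfy (1), since the LCM lies above $U$.

## 3. The FDR of a data-dependent threshold

Let
$$\ell(t)=\frac{1-a}{g(t)}\quad(0<t\le1),\qquad \ell(0)=\lim_{t\downarrow0}\ell(t).$$
This is the local false discovery rate of Efron, Tibshirani, Storey and Tusher (2001). It is nondecreasing and takes values in $[0,1]$. Let $L(t)$ be the average of the values $\ell(P_i)$ over those $i$ with $P_i\le t$, and let $L(t)=0$ if there are none.

The first lemma is a form of the monotonicity theorem of Zeisel, Zuk and Domany (2011). The identity in it is standard in the empirical Bayes literature [e.g., Sun and Cai (2007)].

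LEMMA 3.1. *The function $L$ is nondecreasing, $0\le L\le 1$, and $\ell(0)\le L(t)\le\ell(t)$ whenever $\mathbb G_m(t)>0$. For every threshold $T$,*
$$\mathsf E\Gamma(T)=\mathsf EL(T).$$

PROOF. As $t$ increases, each term that enters the average is at least as large as those already present. This gives the monotonicity, and the bounds are immediate. By Bayes' rule and independence, $\mathsf P\{H_i=0\mid P^m\}=\ell(P_i)$. Given $P^m$ the rejected set is fixed, so $\mathsf E(\Gamma(T)\mid P^m)=L(T)$. □

The second lemma is the exact form of the BH theorem [Benjamini and Yekutieli (2001)]. We give the usual leave-one-out proof [see, e.g., Wang (2022)].

LEMMA 3.2. *Let $b<1$ be a constant, $\beta=\alpha/(1-b)$ and $S=t(b,\mathbb G_m)$. Then*
$$\mathsf E\Gamma(S)=(1-a)\min\{\beta,1\}.$$

PROOF. If $\beta\ge1$, then $S=1$ and the claim is clear. Otherwise $S=\beta\mathbb G_m(S)$, by the maximality of $S$. Let $S_i\in[\beta/m,1]$ be the value of $S$ when $P_i$ is replaced by $0$. The replacement does not change $\mathbb G_m$ on $[P_i,1]$, so if either of $S$ and $S_i$ is at least $P_i$, the two are equal. Hence
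$$\Gamma(S)=\frac\beta m\sum_{i=1}^m\frac{(1-H_i)\mathbb 1\{P_i\le S_i\}}{S_i}.$$
Since $S_i$ is independent of $(P_i,H_i)$, each term of the sum has mean $1-a$. □

## 4. Validity of plug-in thresholds

**4.1. The main theorem.** With $a_0<a$, the following is Theorem 5.2 of GW.

THEOREM 4.1. *Suppose that $G$ is concave, that $\widehat G$ satisfies* (1) *and that $\hat a\to a_0$ in probability, where $a_0\le a$. Then $T=t(\hat a,\widehat G)$ satisfies*
$$\mathsf E\Gamma(T)\le\alpha+o(1).$$

The idea is to compare $T$ with a BH threshold $S$ at a slightly higher level. With high probability, $T$ can exceed $S$ only if both are near zero and both reject something. In that case $L(T)$ and $L(S)$ are both close to $\ell(0)$.

PROOF. Fix $b\in(a_0,1)$ and $\delta\in(0,1)$. Let $S=t(b,\mathbb G_m)$ and $D_m=\|\mathbb G_m-G\|_\infty$. By the Glivenko–Cantelli theorem, the event
$$A_m=\{2\alpha D_m<(b-\hat a)\delta\}$$
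has probability tending to one. Suppose that $A_m$ occurs, so that $\hat a<b$, and that $T>S$. We apply (1) twice.

*First, $T<\delta$.* The function $G+D_m$ is concave and lies above $\mathbb G_m$, so $\widehat G\le G+D_m\le\mathbb G_m+2D_m$. Also $\alpha\mathbb G_m(T)<(1-b)T$, because $T>S$. Therefore
$$(1-\hat a)T\le\alpha\widehat G(T)<(1-b)T+2\alpha D_m,$$
which gives $(b-\hat a)T<2\alpha D_m<(b-\hat a)\delta$.

*Second, $\mathbb G_m(S)>0$.* Otherwise $S=0$, and the line $t\mapsto(1-b)t/\alpha$ lies above $\mathbb G_m$, hence above $\widehat G$. Then $(1-\hat a)T\le\alpha\widehat G(T)\le(1-b)T$, which is impossible because $T>0$ and $\hat a<b$.

By Lemma 3.1, these two facts give $L(T)-L(S)\le\ell(\delta)-\ell(0)$. The same inequality holds when $T\le S$, since $L$ is nondecreasing, so it holds throughout $A_m$. Taking expectations and using both lemmas,
$$\mathsf E\Gamma(T)\le(1-a)\min\Big\{\frac{\alpha}{1-b},1\Big\}+\ell(\delta)-\ell(0)+\mathsf P(A_m^c).\tag{2}$$
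Let $m\to\infty$, then $\delta\downarrow0$ and $b\downarrow a_0$. The right side tends to a limit that is at most $\alpha(1-a)/(1-a_0)\le\alpha$. □

The use of $G+D_m$ as a concave majorant is the device behind Marshall's (1970) lemma.

REMARK 4.1. A concave $G$ can fail to have a density only by having an atom at $0$, and the theorem holds in that case too. Redefine $\ell(0)=0$, so that both lemmas remain valid. Now $S\ge\min\{\alpha\mathbb G_m(0)/(1-b),1\}$, and this bound converges to a positive constant. For $\delta$ below that constant, the first step of the proof shows that $\mathsf P\{T>S\}\to0$. Hence $\mathsf E\Gamma(T)\le\mathsf E\Gamma(S)+o(1)$, and we let $b\downarrow a_0$ as before.

**4.2. Two refinements.** Comparing from below as well gives the limit of the FDR.

COROLLARY 4.1. *Under the assumptions of Theorem 4.1,*
$$\lim_{m\to\infty}\mathsf E\Gamma(T)=(1-a)\min\Big\{\frac{\alpha}{1-a_0},1\Big\}.$$

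PROOF. The upper bound follows from (2). For the lower bound, fix $b<a_0$, possibly negative, and let $S=t(b,\mathbb G_m)$. If $\hat a\ge b$, then $T\ge S$. So $\mathsf E\Gamma(T)\ge\mathsf E\Gamma(S)-\mathsf P\{\hat a<b\}$ by Lemma 3.1. Apply Lemma 3.2, and let $m\to\infty$ and then $b\uparrow a_0$. □

For the empirical CDF no limit theorem is needed.

THEOREM 4.2. *Suppose that $G$ is concave and that $\widehat G$ is $\mathbb G_m$ or $\max\{\mathbb G_m,U\}$. For every $m$ and every estimator $\hat a$, the threshold $T=t(\hat a,\widehat G)$ satisfies*
$$\mathsf E\Gamma(T)\le\alpha+\mathsf P\{\hat a>a\}.$$

PROOF. Let $S=t(a,\mathbb G_m)$. Then also $S=t(a,\widehat G)$: if $\alpha\ge1-a$ both thresholds equal $1$, and otherwise no $t>0$ satisfies $(1-a)t\le\alpha U(t)$. If $\hat a\le a$, then $T\le S$ and so $L(T)\le L(S)$. Take expectations and apply the two lemmas. □

**4.3. Examples.**

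EXAMPLE 1. Let $a=1/2$, $F(t)=2t-t^2$ and $\alpha=0.05$. Take Storey's estimator $\hat a=\max\{2\mathbb G_m(1/2)-1,0\}$, for which $a_0=1/4$. Here $t(a_0,G)=0$. At any fixed $t>0$, the FDP converges to
$$Q(t)=\frac{(1-a)t}{G(t)}=\frac1{3-t}>\frac13.$$
Corollary 4.1 nevertheless gives $\mathsf E\Gamma(T)\to1/30$. The approximation of $\Gamma(T)$ by $Q(T)$, on which the arguments for a positive limiting threshold depend, therefore fails in this model.

EXAMPLE 2. Theorem 4.2 does not extend to the LCM. Let $G$ be strictly concave, $m=3$, $\hat a\equiv a$ and $\beta=\alpha/(1-a)<1$. With $\widehat G$ the LCM, we always have $T\ge S=t(a,\mathbb G_m)$.

Suppose that the ordered $p$-values lie just above $0$, $2\beta/3$ and $\beta$. Then $S$ rejects only the first hypothesis. At the second $p$-value the LCM is close to $7/9$, which exceeds $2/3$, so $T$ rejects at least two. Since $\ell$ is strictly increasing, $L(T)>L(S)$ with positive probability. Hence $\mathsf E\Gamma(T)>\mathsf E\Gamma(S)=\alpha$, although $\mathsf P\{\hat a>a\}=0$.

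## REFERENCES

BENJAMINI, Y. and HOCHBERG, Y. (1995). Controlling the false discovery rate: A practical and powerful approach to multiple testing. *J. Roy. Statist. Soc. Ser. B* **57** 289–300.

BENJAMINI, Y. and HOCHBERG, Y. (2000). On the adaptive control of the false discovery rate in multiple testing with independent statistics. *J. Educ. Behav. Statist.* **25** 60–83.

BENJAMINI, Y., KRIEGER, A. M. and YEKUTIELI, D. (2006). Adaptive linear step-up procedures that control the false discovery rate. *Biometrika* **93** 491–507.

BENJAMINI, Y. and YEKUTIELI, D. (2001). The control of the false discovery rate in multiple testing under dependency. *Ann. Statist.* **29** 1165–1188.

BLANCHARD, G. and ROQUAIN, E. (2009). Adaptive false discovery rate control under independence and dependence. *J. Mach. Learn. Res.* **10** 2837–2871.

CHI, Z. (2007). On the performance of FDR control: Constraints and a partial solution. *Ann. Statist.* **35** 1409–1431.

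DITZHAUS, M. and JANSSEN, A. (2018). On the consistency of adaptive multiple tests. arXiv:1801.02504.

EFRON, B., TIBSHIRANI, R., STOREY, J. D. and TUSHER, V. (2001). Empirical Bayes analysis of a microarray experiment. *J. Amer. Statist. Assoc.* **96** 1151–1160.

GENOVESE, C. and WASSERMAN, L. (2004). A stochastic process approach to false discovery control. *Ann. Statist.* **32** 1035–1061.

HEESEN, P. and JANSSEN, A. (2015). Inequalities for the false discovery rate (FDR) under dependence. *Electron. J. Statist.* **9** 679–716.

MARSHALL, A. W. (1970). Discussion of Barlow and van Zwet's paper. In *Nonparametric Techniques in Statistical Inference* (M. L. Puri, ed.) 174–176. Cambridge Univ. Press.

NEUVIAL, P. (2008). Asymptotic properties of false discovery rate controlling procedures under independence. *Electron. J. Statist.* **2** 1065–1110.

NEUVIAL, P. (2013). Asymptotic results on adaptive false discovery rate controlling procedures based on kernel estimators. *J. Mach. Learn. Res.* **14** 1423–1459.

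STOREY, J. D. (2002). A direct approach to false discovery rates. *J. R. Stat. Soc. Ser. B* **64** 479–498.

STOREY, J. D., TAYLOR, J. E. and SIEGMUND, D. (2004). Strong control, conservative point estimation and simultaneous conservative consistency of false discovery rates: A unified approach. *J. R. Stat. Soc. Ser. B* **66** 187–205.

SUN, W. and CAI, T. T. (2007). Oracle and adaptive compound decision rules for false discovery rate control. *J. Amer. Statist. Assoc.* **102** 901–912.

WANG, R. (2022). Elementary proofs of several results on false discovery rate. arXiv:2201.09350.

ZEISEL, A., ZUK, O. and DOMANY, E. (2011). FDR control with adaptive procedures and FDR monotonicity. *Ann. Appl. Statist.* **5** 943–968.
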